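# Generic hyperbolicity and transversality for equations with delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kupka–Smale theorem states that, for a generic ordinary differential equation, all equilibria and periodic orbits are hyperbolic and all connections between them are transversal. Many models with delay, such as those of Mackey–Glass type, leave only one function free to vary: the delayed feedback.

Generic hyperbolicity of periodic orbits has been an open question even for $\dot x(t)=f(x(t-1))$. We answer it affirmatively and prove the whole Kupka–Smale theorem for this class. The result holds in every dimension, including the scalar case, in every $C^r$ topology, and in the presence of an arbitrary fixed smooth term $G(x(t),x(t-1))$.

The proof uses short rank-one impulses similar in form to those that Sieber used for time-delayed feedback control. We add a dense train of very weak impulses to $f$ and show that their effects cannot cancel along any solution.

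## 1 Introduction

We consider the delay differential equation (DDE)
$$\dot x(t)=H(x(t),x(t-1)),\qquad H(x,y)=G(x,y)+f(y),\qquad x(t)\in\mathbb R^n, \tag{1}$$
where $G$ is fixed and the feedback $f$ may vary. For $n=1$ and $G(x,y)=-\mu x$ this is the class containing the Mackey–Glass equation [1]. The state at time $t$ is the segment $x_t=x(t+\cdot)\in\mathcal C=C([-1,0];\mathbb R^n)$.

Equilibria and periodic orbits are called *critical elements*. An equilibrium is *hyperbolic* if it has no characteristic root on the imaginary axis. A periodic orbit is *hyperbolic* if its Floquet multiplier $1$ is algebraically simple and no other multiplier lies on the unit circle. We write $d(p)$ for the number of unstable roots or multipliers of $p$.

A *connection* is a solution $x$ on $\mathbb R$ with $x(t)-p_\pm(t)\to0$ as $t\to\pm\infty$, where $p_\pm$ are hyperbolic critical elements. It is *transversal* if the time-$\tau$ maps, restricted to the local unstable manifold of $p_-$, meet the local stable manifold of $p_+$ transversally along $x$. This definition does not need backward uniqueness. Equation (1) is *Kupka–Smale* if all critical elements are hyperbolic and all connections are transversal.

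The classical proof of genericity changes the vector field near one point of an orbit. A change of $f$ near $y$, however, acts at every time $t$ with $x(t-1)\approx y$. A scalar periodic solution passes through each non-extreme value at least twice, and a connection may do so infinitely often. The effects of these passages can cancel for *all* perturbations of $f$ at once, as the example in Section 5 shows.

**Main result.** We give spaces of $C^r$ maps either the compact-open or the Whitney topology. Both are Baire spaces.

**Theorem 1.1 (Kupka–Smale theorem for delayed feedback).** *Let $n\ge1$, $1\le r\le\infty$ and $G\in C^\infty(\mathbb R^{2n};\mathbb R^n)$. Then (1) is Kupka–Smale for all $f$ in a residual subset of $C^r(\mathbb R^n;\mathbb R^n)$.*

*The same holds for all $H$ in a residual subset of $C^r(\mathbb R^{2n};\mathbb R^n)$ if the whole right-hand side may vary.*

**Remarks: special cases.** The case $G=0$ settles the question recorded by Hale, Magalhães and Oliva [2, Ch. 4]. The conditions $f'>0$ and $f'<0$ are open in the Whitney topology, so the theorem also applies within the scalar equations with monotone feedback.

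**Role of the impulses.** Sieber [3], building on Brunovský [4], stabilises a periodic orbit with a rank-one gain that acts only in a strip of width $\delta$ near a piece of a Poincaré section. As $\delta\to0$, the effect on the linearisation reduces to a single rank-one term.

We use functions whose Jacobians are gains of this form. We scale them to be small in $C^m$ and place them on a dense family of sections, each with its own width. A cancellation would have to remove each rank-one term separately, which turns out to be impossible. The impulses are smoothed away at the end of the proof.

## 2 Review: generic properties of delay equations

The theorem for ordinary differential equations (ODEs) is due to Kupka [5] and Smale [6]. Mallet-Paret [7] proved generic hyperbolicity of critical elements for $\dot x(t)=F(x_t)$, where $F$ ranges over all smooth functionals on $\mathcal C$. Chapter 4 of [2] presents this theory and its extension to the class of all $H(x(t),x(t-1))$, and leaves the class $f(x(t-1))$ open. We know of no later solution. In the larger classes a perturbation can distinguish between different passages through the same value of $x(t-1)$.

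Lin [8] and Hale and Lin [9] developed the linear theory of connections, characterised transversality, and unfolded connections within the class of all functionals. We use their linear theory. Hyperbolicity and transversality have also been established for particular feedback functions, for example by Walther [10].

Restricting the perturbations can destroy genericity. For scalar parabolic equations, Brunovský, Joly and Raugel [11] proved generic transversality with respect to $f(x,u,\nabla u)$, whereas Poláčik [12] showed that it fails with respect to $f(u)$.

Our impulses are similar in form to those of [3, 4]. We borrow three ideas:

- The combination of adjoint solutions with the Sard–Smale theorem is standard; see [11].
- Viewing a bounded solution of a DDE as a solution of an ODE in a sequence space goes back to Nussbaum [13].
- Summing terms on widely separated scales is the classical condensation of singularities.

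## 3 Impulse trains and the linearisation along bounded solutions

**Construction of the impulses.** Fix an integer $m\ge3$. Choose $\chi\in C^\infty(\mathbb R)$ with support in $(-1,1)$ and $\chi'(0)=1$. Choose $J\in C^\infty(\mathbb R^n)$ with $J(y)=1$ for $|y|\le1$ and $J(y)=0$ for $|y|\ge2$.

A *site* consists of $c,b,\ell\in\mathbb Q^n$ and $a,\rho\in\mathbb Q$ with $\rho>0$. The impulse of width $\delta$ at this site is
$$y\mapsto\delta^{m+1/2}\,J\Big(\frac{y-c}{\rho}\Big)\,\chi\Big(\frac{\ell^Ty-a}{\delta}\Big)\,b .$$
Its $C^m$ norm is $O(\delta^{1/2})$. For $|y-c|<\rho$ its Jacobian is $\delta^{m-1/2}\chi'((\ell^Ty-a)/\delta)\,b\ell^T$.

List the sites in a sequence in which each occurs infinitely often. Put $\delta_0=1$. Choose $\delta_k\le\delta_{k-1}/2$ inductively, so small that the impulse $w_k$ of width $\delta_k$ at the $k$th site satisfies
$$\|w_k\|_{C^m}\le2^{-k}\delta_{k-1}^m,\qquad \sum_{j<k}\|w_j\|_{C^{m+1}}\le\delta_k^{-1/4}. \tag{2}$$
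Then $w=\sum_k w_k$ is of class $C^m$, with $\|w\|_{C^m}\le1$. We call $f$ *spiked* if $f-\epsilon w\in C^{m+1}$ for some $\epsilon\neq0$.

Throughout this section $f$ is spiked. For functions of one variable, $\alpha\equiv\beta$ means that $\alpha-\beta$ is of class $C^m$.

**Lemma 3.1 (Impulses cannot cancel).** *Let $I$ be an open interval. Let $\gamma_i:I\to\mathbb R^n$ and $M_i:I\to\mathbb R^{n\times n}$, $i=0,1,\dots$, be finitely or countably many $C^m$ functions with $\sup_i\|\gamma_i\|_{C^m}<\infty$ and $\sum_i\|M_i\|_{C^m}<\infty$. Assume that*
$$\sum_i\operatorname{tr}\big[Df(\gamma_i(t))M_i(t)\big]\equiv0 .$$
*If $\dot\gamma_0(t_0)\ne0$ and $\inf_{i\ne0}|\gamma_i(t_0)-\gamma_0(t_0)|>0$, then $M_0(t_0)=0$.*

**Proof.** The part $f-\epsilon w$ contributes a $C^m$ function, so we may take $f=w$. Call the sum $S(t)$, and suppose that $M_0(t_0)\neq0$.

Choose rational $b,\ell$ such that $\ell^TM_0b\ne0$ and $\ell^T\dot\gamma_0\ne0$ near $t_0$. After shrinking $I$ around $t_0$, choose rational $c,\rho$ such that on $I$ we have $|\gamma_0-c|<\rho$, and $|\gamma_i-c|>2\rho$ for $i\neq0$. Finally choose $t_1$ near $t_0$ for which $a=\ell^T\gamma_0(t_1)$ is rational.

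Let $k\to\infty$ through the indices of this site, and put $s_k=2\delta_k/|\ell^T\dot\gamma_0(t_1)|$. Since $S\in C^m$,
$$\sum_{l=0}^m(-1)^l\binom ml S(t_1+ls_k)=O(\delta_k^m).$$
By (2), the $w_j$ with $j<k$ contribute $O(\delta_k^{m-1/4})$ to this finite difference, and those with $j>k$ contribute $O(\delta_k^m)$.

The impulse $w_k$ contributes only for $i=0$. For large $k$ it contributes only at $l=0$, because $|\ell^T\gamma_0(t_1+ls_k)-a|/\delta_k\to2l$. Hence
$$\delta_k^{m-1/2}\,\ell^TM_0(t_1)b=O(\delta_k^{m-1/4}),$$
which is false. $\square$

A term $\alpha\,Df(\gamma)\beta$, with a row $\alpha$ and a column $\beta$, corresponds to $M=\beta\alpha$. For complex coefficients we treat real and imaginary parts separately.

**Linearised and adjoint equations.** Solutions are defined on all of $\mathbb R$ unless stated otherwise. Along a bounded solution $x$, let $A(t)$ and $B(t)$ be the two partial derivatives of $H$ at $(x(t),x(t-1))$. For columns $\varphi$ and rows $\psi$ put
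$$\begin{aligned}
\mathcal L\varphi(t)&=\dot\varphi(t)-A(t)\varphi(t)-B(t)\varphi(t-1),\\
\mathcal L^*\psi(t)&=-\dot\psi(t)-\psi(t)A(t)-\psi(t+1)B(t+1).
\end{aligned}$$
Repeated differentiation shows that $x\in C^{m+1}$ with bounded derivatives, that $A\in C^m$ and $B\in C^{m-1}$, and that solutions of $\mathcal L\varphi=0$ and $\mathcal L^*\psi=0$ are $C^m$. If $\psi$ decays exponentially, so do its derivatives up to order $m$. Since $G$ is smooth,
$$\begin{aligned}
\ddot x(t)&\equiv Df(x(t-1))\dot x(t-1),\\
\dot\varphi(t)&\equiv Df(x(t-1))\varphi(t-1),\\
\dot\psi(t)&\equiv-\psi(t+1)Df(x(t)).
\end{aligned}\tag{3}$$

**Lemma 3.2 (Unique continuation).** *Let $x$ be a non-constant bounded solution.*

*(a) $\dot x\ne0$ on an open dense set.*

*(b) A bounded solution $y$ that equals $x$ on an interval equals $x$ everywhere.*

*(c) A bounded solution of $\mathcal L\varphi=0$ or $\mathcal L^*\psi=0$ that vanishes on an interval vanishes everywhere.*

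**Proof.** (a) Suppose that $x$ is constant on an interval $I$. Then $Df(x(t-1))\dot x(t-1)\equiv0$ on $I$, and Lemma 3.1 rules out $\dot x(t-1)\ne0$. By induction, $x$ is constant on $I-k$ for each integer $k\ge0$.

The sequence $X_k(t)=x(t-k)$ solves the ODE $\dot X_k=H(X_k,X_{k+1})$ in $\ell^\infty$, whose right-hand side is locally Lipschitz. This solution is constant on $I$, hence on $\mathbb R$, a contradiction.

(b) On the interval, $Df(x(t-1))\dot x(t-1)\equiv Df(y(t-1))\dot y(t-1)$. Lemma 3.1 gives $x(t-1)=y(t-1)$ wherever $\dot x(t-1)\ne0$, and so on the whole interval by (a). Induction and uniqueness for the same ODE finish the argument.

(c) By (3), Lemma 3.1 and (a), vanishing on $I$ spreads to $I-1$ for $\varphi$, and to $I+1$ for $\psi$. The sequences $(\varphi(t-k))_{k\ge0}$ and $(\psi(t+k))_{k\ge0}$ solve linear ODEs in $\ell^\infty$ with bounded coefficients. Uniqueness applies again. $\square$

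The next lemma restricts the ways in which two solutions can run through the same points of $\mathbb R^n$.

**Lemma 3.3 (Overlapping solutions).** *Let $x,y$ be bounded solutions, with $x$ non-constant. Suppose that $y(\sigma(t))=x(t)$ on an interval $I$, where $\sigma\in C^{m+1}$ and $\dot\sigma\ne0$.*

*(a) If $n\ge2$, or if $y(\sigma(t)-1)=x(t-1)$ on $I$, then $\sigma(t)=t+c$ and $y(\cdot+c)=x$ for some constant $c$.*

*(b) If $n=1$, then $y(\sigma(t)+1)=x(t-1)$ cannot hold throughout $I$.*

**Proof.** (a) Let $n\ge2$. Near a point where $\dot x\ne0$, choose a non-vanishing $C^m$ row $\nu(t)$ with $\nu\dot x=0$. Then also $\nu\dot y(\sigma)=0$. Differentiating $y(\sigma)=x$ twice and multiplying by $\nu$ gives
$$\nu\,Df(x(t-1))\dot x(t-1)\equiv\dot\sigma^2\,\nu\,Df(y(\sigma-1))\dot y(\sigma-1).$$
Lemmas 3.1 and 3.2(a) imply $y(\sigma-1)=x(t-1)$ on $I$.

Under either hypothesis, (1) therefore gives $\dot y(\sigma)=\dot x(t)$. Comparing with $\dot\sigma\,\dot y(\sigma)=\dot x(t)$ yields $\dot\sigma=1$. Now apply Lemma 3.2(b).

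(b) First, $x$ does not have period $2$. Otherwise $(x(t),x(t-1))$ would solve a planar ODE with invariant diagonal. The difference $x(t)-x(t-1)$ would change sign under $t\mapsto t+1$, so it would vanish somewhere, and hence everywhere. Then $x$ would be a periodic solution of a scalar autonomous ODE, and thus constant.

By Lemma 3.2 we may therefore shrink $I$ so that $x(t),x(t-1),x(t-2)$ are distinct, and so that $\dot x(t+k)$ and $\dot y(\sigma+k)$ are non-zero for all integers $|k|\le2$.

If the identity in (b) held, we would have $\dot x(t)\dot y(\sigma+1)=\dot x(t-1)\dot y(\sigma)$. Differentiating this and using (3) and $y(\sigma)=x(t)$ gives
$$\alpha_0f'(x(t))+\alpha_1f'(x(t-1))+\alpha_2f'(x(t-2))+\alpha_3f'(y(\sigma-1))\equiv0,$$
with non-vanishing $C^m$ coefficients $\alpha_j$. At any given $t$, one of the first three arguments differs from all the others. This contradicts Lemma 3.1. $\square$

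In the next two lemmas, $x$ is of one of two types:

- a non-constant periodic solution with minimal period $T$, in which case $\mathbb T=\mathbb R/T\mathbb Z$;
- a non-periodic connection, in which case $\mathbb T=\mathbb R$.

**Lemma 3.4 (Separation of passages).** *Let $I\subset\mathbb T$ be an open interval.*

*(a) If $n\ge2$, there is $t_0\in I$ with $\dot x(t_0)\ne0$ such that $x(t)\to x(t_0)$ implies $t\to t_0$ in $\mathbb T$.*

*(b) If $n=1$, there is an open interval $\Xi$ such that $x^{-1}(\Xi)$ is the union of the images of inverse branches $t_i:\Xi\to\mathbb T$ of $x$, with $t_0(\Xi)\subset I$. These images are uniformly separated, and the derivatives of the $t_i$ of orders $1,\dots,m+1$ are uniformly bounded. For every $\xi\in\Xi$, the point $x(t_0(\xi)-1)$ has positive distance from the set*
$$\{x(t_i(\xi)-1):i\ne0\}\cup\{x(t_i(\xi)+1):\text{all }i\}.$$

**Outline of proof (details in Section A.2).** By Lemma 3.3, each unwanted coincidence occurs only on a nowhere dense set. For a connection, this includes coincidences with the limits $p_\pm$. Baire's theorem lets us avoid all of them.

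**Lemma 3.5 (The feedback acts on every adjoint solution).** *Let $\psi\ne0$ be a real solution of $\mathcal L^*\psi=0$ that is $T$-periodic (in the periodic case) or decays exponentially at both ends (for a connection). Then there is $g\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ with*
$$\Lambda_\psi(g):=\int_{\mathbb T}\psi(t+1)\,g(x(t))\,dt\ne0 .$$

**Proof.** By Lemma 3.2 there is an interval $I$ on which $\psi(t+1)\ne0$ and $\dot x(t-1)\ne0$. Apply Lemma 3.4 to $I$. If $n\ge2$, let $g$ be $\psi(t_0+1)^T$ times a non-negative bump concentrated at $x(t_0)$.

Let $n=1$ and suppose that $\Lambda_\psi=0$. Testing with $g$ supported in $\Xi$ gives
$$\sum_i\psi(t_i(\xi)+1)\,|t_i'(\xi)|=0 .$$
This series converges in $C^m$. We differentiate it, using (3) and $t_i''=-\ddot x(t_i)(t_i')^3$:
$$\sum_i|t_i'|\,t_i'\Big[\psi(t_i+2)\,f'(x(t_i+1))+t_i'\,\psi(t_i+1)\,\dot x(t_i-1)\,f'(x(t_i-1))\Big]\equiv0 .$$
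Both the coefficients and the omitted terms have summable $C^m$ norms. By Lemmas 3.4(b) and 3.1, the coefficient of $f'(x(t_0-1))$ vanishes. This contradicts the choice of $I$. $\square$

## 4 Hyperbolicity and transversality

Let $\mathcal G$ be the separable Banach space of $C^{m+1}$ maps $\mathbb R^n\to\mathbb R^n$ that vanish at infinity together with their derivatives up to order $m+1$. Fix a spiked $f_*$ and consider (1) with $f=f_*+g$, $g\in\mathcal G$. We call the right-hand side $H_g$. Every such $f$ is spiked, so Section 3 applies at every $g$.

**Lemma 4.1 (Equilibria).** *For residual $g\in\mathcal G$, all equilibria are hyperbolic.*

**Proof.** Apply the Sard–Smale theorem (K1 in Section A.1) to $(x,g)\mapsto H_g(x,x)$. For residual $g$, all equilibria are non-degenerate zeros. Such zeros lie on countably many branches over open subsets of $\mathcal G$. Hyperbolicity is open on each branch, so it suffices to show that it is dense.

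Adding $s(y-x_*)$ to $f(y)$ near an equilibrium $x_*$ replaces $B$ by $B+sI$. Then $z$ is a characteristic root exactly when $s$ is an eigenvalue of $Z(z)=e^z(zI-A)-B$. If $s$ is real and $z=i\omega$, then $s$ is also an eigenvalue of $Z(-z)$.

The resultant of the characteristic polynomials of $Z(z)$ and $Z(-z)$ is entire in $z$. It is non-zero for large real $z$, because the eigenvalues of $Z(z)$ tend to infinity while those of $Z(-z)$ stay bounded. For $|s|\le1$ the possible $\omega$ are bounded. Hence only finitely many $\omega$ occur, and only finitely many $s\in[-1,1]$ fail to give hyperbolicity. $\square$

**Lemma 4.2 (Trivial multiplier and period).** *For residual $g\in\mathcal G$, every periodic orbit has $1$ as a simple multiplier and lies on one of countably many $C^1$ branches of such orbits over open subsets of $\mathcal G$. On each branch the minimal period $T(g)$ has non-zero derivative. Moreover, $\ker DT=\ker\Lambda_{\psi_0}$ for a periodic adjoint solution $\psi_0\neq0$.*

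**Proof.** Let $C^k_{\rm per}$ denote the $1$-periodic $C^k$ functions, and write $x(t)=X(t/T)$. Periodic orbits are the zeros of the $C^1$ map
$$F(X,T,g)=X'-T\,H_g\big(X,X(\cdot-1/T)\big)\in C^0_{\rm per}.$$
Here $T>0$, and $X$ ranges over the open subset of $C^1_{\rm per}$ of functions with minimal period $1$.

At a zero, $D_XF$ is a rescaling of $\mathcal L$. It is Fredholm of index $0$, and the annihilator of its range consists of the periodic adjoint solutions. Lemma 3.5 shows that $DF$ is onto.

Add a phase condition $X_j(0)=a$, with $a\in\mathbb Q$, on the open set where $X_j'(0)\ne0$. Every orbit satisfies one of these countably many conditions after a time shift. The extended map still has surjective derivative at its zeros, since $X'\in\ker D_XF$, and it has index $0$ in $(X,T)$. By K1, for residual $g$ its derivative in $(X,T)$ is invertible at all zeros. The implicit function theorem and separability give the branches.

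Invertibility implies that the multiplier $1$ is simple. Indeed, suppose that $\mathcal L\varphi=0$ and $\varphi(t+T)=\varphi(t)+c\dot x(t)$. The periodic function $\varphi(t)-ct\dot x(t)/T$, rescaled and paired with the period variation $-c$, lies in $\ker D_{(X,T)}F$. This kernel is spanned by $(X',0)$. So $c=0$ and $\varphi$ is a multiple of $\dot x$.

Since $D_XF$ has index $0$ and a kernel, a periodic adjoint solution $\psi_0\ne0$ exists. If $DT\,g=0$ for a direction $g$, the variation $y$ of the orbit is $T$-periodic and solves
$$\mathcal Ly=g(x(\cdot-1)). \tag{4}$$
Hence $\ker DT\subset\ker\Lambda_{\psi_0}$. By Lemma 3.5 the latter is a hyperplane, so the two are equal. $\square$

**Lemma 4.3 (Remaining multipliers).** *On each branch in Lemma 4.2, the orbit is hyperbolic for an open dense set of $g$.*

**Outline of proof (details in Section A.3).** Otherwise some multiplier $\lambda\ne1$ stays on the unit circle for an open set of $g$. By Lemma 4.2 we can choose $g$ in this set with irrational period. Let $\varphi$ and $\psi$ be a Floquet solution and an adjoint Floquet solution for $\lambda$.

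The first variation of $|\lambda|$ vanishes. This forces $\operatorname{Re}[W(t)\psi(t+1)]=0$, where $W$ is a non-zero $2\times2$ minor formed from $\dot x$ and $\varphi$. Lemma 3.1 then gives $\operatorname{Re}[W(t)\psi(t+2)]=0$ as well. The two identities together contradict the adjoint equation.

For a connection, let $\mathcal N$ be the space of adjoint solutions that decay exponentially at both ends.

**Lemma 4.4 (Connections).**

*(a) For any $H\in C^1$, a connection with $\mathcal N=\{0\}$ is transversal.*

*(b) For residual $g\in\mathcal G$, every connection with $d(p_-)\le m-2$ has $\mathcal N=\{0\}$.*

**Outline of proof (details in Section A.4).** The equation matching the unstable and stable manifolds is finite-dimensional. By Lemma 3.5 its derivative is onto when $g$ is included among the variables. The bound on $d(p_-)$ provides the smoothness required in K1.

**Proof of Theorem 1.1.** For $N\in\mathbb N$, let $\mathcal B_N$ be the set of $H\in C^1$ for which the DDE has at least one of the following objects, with all solutions of the DDE involved bounded by $N$:

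1. a non-hyperbolic equilibrium;
2. a non-hyperbolic periodic solution with some period in $[1,N]$ and $\max|\dot x|\ge1/N$;
3. a solution $x$, solutions $p_\pm$ with some period in $[1,N]$ (possibly constant), and an adjoint solution $\psi$ along $x$, such that
$$|x(t)-p_\pm(t)|\le Ne^{-|t|/N}\quad(\pm t\ge0),\qquad|\psi(0)|=1,\qquad|\psi(t)|\le Ne^{-|t|/N}.$$

By K2 and Lemma 4.4(a), every $H$ outside $\bigcup_N\mathcal B_N$ is Kupka–Smale.

Each $\mathcal B_N$ is closed under locally uniform $C^1$ convergence. The Arzelà–Ascoli theorem provides limits of the listed objects. Non-hyperbolicity passes to the limit because the monodromy operators, taken over times $T\ge1$, converge in norm.

It remains to show that the $f$ with $G+f\in\mathcal B_N$ have empty interior. Membership depends only on $f$ near the ball of radius $N$, so all perturbations may be cut off outside a larger ball. It therefore suffices to approximate a given smooth $f_1$, in a given finite $C^k$ norm ($k\ge1$) on that larger ball, by smooth $f$ with $G+f\notin\mathcal B_N$.

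We first bound the unstable dimensions. Let $\|f-f_1\|_{C^1}\le1$, and let $p$ be a critical element bounded by $N$ with some period in $[1,N]$. Its monodromy operator over this period maps the unit ball of $\mathcal C$ into a compact set of Lipschitz functions that is independent of $f$ and $p$. Cover this set by $\nu$ balls of radius $1/4$. Within the unstable eigenspace, the image of the unit ball is then covered by $\nu$ balls of radius $1/2$. The operator expands volume on that space, so $2^{d(p)}\le\nu$.

Now choose $m\ge\max\{3,k,2+\log_2\nu\}$, construct $w$ for this $m$, and put $f_*=f_1+\epsilon w$ with small $\epsilon>0$. By Lemmas 4.1–4.4, there are arbitrarily small $g\in\mathcal G$ with $G+f_*+g\notin\mathcal B_N$. Since $\mathcal B_N$ is closed, a sufficiently fine mollification of $f_*+g$ has the same property. This proves the first statement.

For the second statement, approximate the given $H$ by a smooth $G$ and use the same argument with $f_1=0$. $\square$

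## 5 Illustrative example: odd feedback

Lemma 3.5 is false without the impulses, even for analytic $f$. Let $n=1$ and $G=0$, let $f$ be odd, and let $x$ be a non-constant solution with $x(t+2)=-x(t)$. Kaplan and Yorke [14] constructed such solutions for large classes of odd $f$.

Put $\psi(t)=\dot x(t-1)$. Since $f'$ is even,
$$\dot\psi(t)=f'(x(t-2))\,\dot x(t-2)=-f'(x(t))\,\psi(t+1).$$
Thus $\psi$ is a non-zero periodic adjoint solution. Yet for every $g$, odd or not,
$$\Lambda_\psi(g)=\int_0^T\dot x(t)\,g(x(t))\,dt=0 .$$
The upward and downward passages through each value cancel exactly.

The simplest instance is $f(y)=-\pi y/2$ with $x(t)=\cos(\pi t/2)$. The reflection $\sigma(t)=-t$ satisfies both $x(\sigma(t))=x(t)$ and $x(\sigma(t)+1)=x(t-1)$. This is the configuration that Lemma 3.3(b) excludes for spiked $f$.

## 6 Conclusion and Outlook

Varying the delayed feedback alone suffices to make all critical elements hyperbolic and all connections transversal. The impulse train is chosen before any orbit is known, and Lemma 3.1 applies to all solutions at once. It replaces both the localisation of perturbations in phase space and the use of analyticity for unique continuation.

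The theorem makes no claim about a specific nonlinearity, or about classes with a symmetry such as odd $f$. The proof uses the single delay in the sequence-space ODE of Lemma 3.2 and in the exclusion of period $2$ in Lemma 3.3. These steps would need replacements if $G$ contained further or distributed delays.

## A Auxiliary results and details of the proofs

### A.1 Known results

**K1 (Sard–Smale theorem with parameters [15], [16, Ch. 5]).** Let $\mathcal X,\mathcal G$ be separable Banach spaces. Let $F$ be a $C^k$ map, $k\ge1$, from an open subset of $\mathcal X\times\mathcal G$ to a Banach space. Suppose that at each zero $DF$ is onto and $D_{\mathcal X}F$ is Fredholm of index less than $k$. Then, for residual $g$, $D_{\mathcal X}F$ is onto at every zero of $F(\cdot,g)$.

**K2 (Local invariant manifolds [17, Ch. 10], [9]).** Let $H_g$ be $C^k$, $k\geq1$, jointly in its arguments and in $g$. A hyperbolic critical element $p$ continues locally, uniquely up to phase, to elements $p_g$. With $d=d(p)$, there are $C^k$ maps
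$$u(\xi,g)\in\mathcal C\quad(\xi\text{ near }0\in\mathbb R^d),\qquad v(z,g)\in\mathbb R^d\quad(z\text{ near a segment of }p),$$
with $D_zv$ onto and the following properties.

- Each $u(\xi,g)$ is the final segment of a distinguished solution on $(-\infty,0]$ that converges backwards to the orbit of $p_g$. Every solution that converges backwards to this orbit begins, after a time shift, with one of these.
- If $v(z,g)=0$, the solution starting at $z$ converges to the orbit of $p_g$. Every solution that converges to this orbit has $v(x_t,g)=0$ for an open set of times that is unbounded above.
- In both cases convergence is exponential, with asymptotic phase.
- The derivatives of these solutions with respect to $(\xi,g)$, or along $\{v=0\}$, solve the variational equation and grow at most linearly in $|t|$.

For a periodic orbit, $u$ parametrises the unstable manifold of a Poincaré map. The last property expresses that the orbits of this map depend smoothly on the data in the supremum norm, while the variations of the return times add up.

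**K3 (Linear theory along a connection [8, 9]).** Let $x$ be a connection, with maps $u_-$ and $v_+$ from K2. Suppose that it begins with the distinguished solution ending at $x_0=u_-(\xi,g)$, and that $v_+(x_\tau,g)=0$.

Put $E^s=\ker D_zv_+(x_\tau,g)$, and let $E^u$ be spanned by $\dot x_\tau$ and the $\xi$-derivatives of $x_\tau$. Transversality means that $E^u+E^s=\mathcal C$ for all such $\tau$. For small $\eta>0$ the following hold.

- $E^u$ and $E^s$ consist of the segments at $\tau$ of the solutions of $\mathcal L\varphi=0$ that are $O(e^{\eta|t|})$ on $(-\infty,\tau]$ and on $[\tau,\infty)$, respectively.
- $\mathcal N$ is finite-dimensional.
- If $q$ is bounded and continuous and $\int_{\mathbb R}\psi q\,dt=0$ for all $\psi\in\mathcal N$, then $\mathcal Ly=q$ has a solution on $\mathbb R$ that is $O(e^{\eta|t|})$.

### A.2 Proof of Lemma 3.4

In the periodic case, omit all mention of $p_\pm$. Choose $\ell$ such that $\ell^Tx$ is non-constant on $I$, taking $\ell=1$ if $n=1$. By Sard's theorem, $\ell^Tx(I)$ contains a common regular value $\xi_0$ of $\ell^Tx$ and $\ell^Tp_\pm$.

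There is an open interval $\Xi'\ni\xi_0$ such that $|\ell^T\dot x|$ is bounded below by a positive constant wherever $\ell^Tx\in\Xi'$. Otherwise there would be times with $\ell^Tx\to\xi_0$ and $\ell^T\dot x\to0$. A bounded subsequence would make $\xi_0$ critical for $\ell^Tx$. An unbounded one would make it critical for $\ell^Tp_+$ or $\ell^Tp_-$, since $\dot x-\dot p_\pm\to0$. We choose $\Xi'$ so that the same lower bound holds for $p_\pm$.

Each component of $(\ell^Tx)^{-1}(\Xi')$ is therefore mapped diffeomorphically onto $\Xi'$. The inverses $t_i$ have uniformly bounded derivatives of orders $1,\dots,m+1$. After shrinking $\Xi'$, their images are uniformly separated and $t_0(\Xi')\subset I$. Likewise, $\ell^Tp_\pm$ have finitely many inverse branches $s_j^\pm$ modulo their periods, and none if $p_\pm$ is constant.

We compare one distinguished curve with a list of others, all as functions of $\xi\in\Xi'$:

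- For $n\ge2$, compare $x(t_0)$ with $x(t_i)$ for $i\ne0$, and with all $p_\pm(s_j^\pm)$.
- For $n=1$, compare $x(t_0-1)$ with $x(t_i-1)$ for $i\ne0$, with all $x(t_i+1)$, and with all $p_\pm(s_j^\pm-1)$ and $p_\pm(s_j^\pm+1)$.

No listed curve agrees with the distinguished one on an interval. To see this, apply Lemma 3.3 with $\sigma=t_i\circ t_0^{-1}$ or $\sigma=s_j^\pm\circ t_0^{-1}$. Part (b) excludes the curves with shift $+1$. For the others, part (a) would give $x$ a period that is non-zero in $\mathbb T$.

By Baire's theorem there is $\xi_1$ at which the distinguished curve differs from all listed curves. The listed values at $\xi_1$ form a closed set, because those coming from $x$ can accumulate only at those coming from $p_\pm$. The distance is therefore positive. The curves are uniformly Lipschitz, so it stays positive on an interval $\Xi\ni\xi_1$.

This proves (b). Statement (a) holds at the time $t_0(\xi_1)$. $\square$

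### A.3 Proof of Lemma 4.3

Hyperbolicity is an open condition. Suppose that it fails on a non-empty open set $V$ of parameters.

**Step 1: selecting a multiplier.** With $A,B$ written in rescaled time, define on complex $1$-periodic functions
$$L(\kappa,g)\Phi=\Phi'+\kappa\Phi-T\big[A\Phi+e^{-\kappa/T}B\,\Phi(\cdot-1/T)\big].$$
This operator $C^1_{\rm per}\to C^0_{\rm per}$ is Fredholm of index $0$. It is singular exactly when $e^\kappa$ is a multiplier. In operator norm it is holomorphic in $\kappa$ and locally Lipschitz in $(\kappa,g)$.

At a point of $V$, take small disjoint discs around the finitely many singular $\kappa\in i(0,2\pi)$. Since the multiplier $1$ is simple, these discs account for all non-trivial multipliers on the unit circle for nearby $g$. Lyapunov–Schmidt reduction describes the singular $\kappa$ in the discs as zeros of determinants that are holomorphic in $\kappa$ and Lipschitz in $g$. We shrink $V$ three times.

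1. Pass to an open set where the number of distinct zeros is maximal. There each zero has locally constant multiplicity, and so is locally Lipschitz in $g$ by the argument principle.
2. The finitely many closed sets on which a given zero is imaginary cover this set, so one of them has interior. Pass to that interior and call the zero $\kappa(g)$.
3. Pass to an open set where $\dim\ker L(\kappa(g),g)$ is minimal. There the kernel depends continuously on $g$.

By Lemma 4.2, $V$ contains a point where $T$ is irrational. We absorb this point into $f_*$, so that it becomes $0$. From now on $g$ denotes a direction of perturbation.

Put $\kappa=\kappa(0)$ and $\lambda=e^\kappa\ne1$. Choose non-zero solutions of $\mathcal L\varphi=0$ and $\mathcal L^*\psi=0$ of the form
$$\varphi(t)=e^{\kappa t/T}\Phi(t/T),\qquad\psi(t)=e^{-\kappa t/T}\Psi(t/T),$$
with $\Phi,\Psi$ of period $1$. Both solutions are bounded. We arrange that
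$$c=\int_0^1\Psi\,\partial_\kappa L\,\Phi\,ds=\frac1T\int_0^T\psi(t)\big[\varphi(t)+B(t)\varphi(t-1)\big]dt$$
is real, possibly zero. If $\lambda=-1$, we do so by taking $\varphi$ and $\psi$ real. Otherwise we multiply $\psi$ by a constant.

**Step 2: the first variation.** Let $DT\,g=0$. Choose $\Phi_\epsilon\in\ker L(\kappa(\epsilon g),\epsilon g)$ with $\Phi_\epsilon\to\Phi$ in $C^1_{\rm per}$ as $\epsilon\to0$. Then
$$\int_0^1\Psi\,\big[L(\kappa(\epsilon g),\epsilon g)-L(\kappa,0)\big]\Phi_\epsilon\,ds=0 .$$
Divide by $\epsilon$. The period changes by $o(\epsilon)$. The quotient $(\kappa(\epsilon g)-\kappa)/\epsilon$ is bounded and imaginary, and its coefficient tends to the real number $c$. Taking real parts and letting $\epsilon\to0$ gives
$$\operatorname{Re}\int_0^T\psi(t)\Big(Dg(x(t-1))\varphi(t-1)+D^2H\big[(\varphi(t),\varphi(t-1)),(y(t),y(t-1))\big]\Big)dt=0 . \tag{5}$$
Here $y$ is the variation of the orbit from (4), and $D^2H$ is evaluated at $(x(t),x(t-1))$.

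Steps 3 and 4 produce a scalar $C^m$ function $W$, not identically zero, with
$$\operatorname{Re}\big[W(t)\psi(t+1)\big]=0\qquad\text{for all }t. \tag{6}$$

**Step 3: the case $n\ge2$.** Let $t_0$ be as in Lemma 3.4(a), and let $\nu$ be a real row with $\nu\dot x(t_0)=0$. Near $x(t_0)$ the orbit is an embedded $C^{m+1}$ arc. Choose a $C^{m+1}$ function $h$ that vanishes on this arc and has $Dh(x(t_0))=\nu$.

Take $g=\beta hb$, where $b\in\mathbb R^n$ and $\beta\ge0$ is a bump at $x(t_0)$. This perturbation leaves the orbit unchanged, so $DT\,g=0$ and $y=0$. Shrinking the bump in (5) gives $\operatorname{Re}[(\nu\varphi(t_0))\,\psi(t_0+1)b]=0$. Such $t_0$ are dense, so (6) holds for every minor
$$W=\dot x_j\varphi_k-\dot x_k\varphi_j .$$

Suppose that all these minors vanish identically. Then $\varphi=\alpha\dot x$ on some interval where $\dot x\neq0$, with a scalar $\alpha\in C^m$. The equations for $\varphi$ and $\dot x$ give
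$$\dot\alpha(t)\dot x(t)=B(t)\big[\varphi(t-1)-\alpha(t)\dot x(t-1)\big].$$
Multiply by a non-vanishing real $C^m$ row that annihilates $\dot x(t)$. Lemmas 3.1 and 3.2(a) show that the bracket vanishes, so $\alpha$ is constant. By Lemma 3.2(c), $\varphi=\alpha\dot x$ everywhere, contradicting $\lambda\ne1$. Hence some minor is not identically zero.

**Step 4: the case $n=1$.** Put $Q(t)=\operatorname{Re}[\psi(t+1)\varphi(t)]$, a $T$-periodic $C^m$ function. After shifting the integration variable, (5) reads
$$\int_0^T\big[Q\,g'(x)+R\,y\big]dt=0,$$
where $R$ is $T$-periodic, independent of $g$, and satisfies $R\equiv Qf''(x)$.

Substituting $\dot x$ for $y$ in the term that defines $R$, and differentiating $\mathcal L\varphi=0$, we find
$$\int_0^TR\dot x\,dt=\operatorname{Re}\int_0^T\psi\big[\dot A\varphi+\dot B\varphi(\cdot-1)\big]dt=\operatorname{Re}\int_0^T\psi\,\mathcal L\dot\varphi\,dt=0 .$$
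The periodic kernel of $\mathcal L$ is spanned by $\dot x$. By the Fredholm alternative, $\mathcal L^*\zeta=R$ therefore has a real $T$-periodic solution. By (4),
$$\int_0^T Ry\,dt=\int_0^T\zeta(t+1)g(x(t))\,dt .$$
Since $\ker DT=\ker\Lambda_{\psi_0}$, we can add a multiple of $\psi_0$ to $\zeta$ so that
$$\int_0^T\big[Q(t)g'(x(t))+\zeta(t+1)g(x(t))\big]dt=0\qquad\text{for all }g\in\mathcal G. \tag{7}$$

We need the non-smooth part of $\zeta$. Since $R\in C^{m-2}$, the equation for $\zeta$ gives first $\zeta\in C^{m-1}$ and then $\dot\zeta+Qf''(x)\in C^{m-1}$. Where $\dot x\ne0$, the derivative of $\zeta+(Q/\dot x)f'(x)$ is therefore $C^{m-1}$. Thus
$$\zeta(t)\equiv-\frac{Q(t)}{\dot x(t)}\,f'(x(t)). \tag{8}$$

Apply Lemma 3.4(b) to an arbitrary interval. There are finitely many branches, so we may shrink $\Xi$ until all $\dot x(t_i\pm1)$ are non-zero. For $g$ supported in $\Xi$, identity (7) says that
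$$\frac{d}{d\xi}\sum_iQ(t_i)|t_i'|=\sum_i\zeta(t_i+1)|t_i'|,$$
that is,
$$\sum_i|t_i'|^3\big[\dot Q\dot x-Q\ddot x\big](t_i)=\sum_i|t_i'|\,\zeta(t_i+1).$$
By (3) and (8), this is a relation modulo $C^m$ between the functions $f'(x(t_i\pm1))$, with $C^m$ coefficients. The right-hand side involves only the $f'(x(t_i+1))$. The coefficient of $f'(x(t_0-1))$ is $|t_0'|^3\operatorname{Re}[W(t_0)\psi(t_0+1)]$, where
$$W(t)=\dot x(t)\varphi(t-1)-\dot x(t-1)\varphi(t).$$
Lemma 3.1 gives (6) on a dense set of times, and hence everywhere.

Finally, $\frac{d}{dt}(\varphi/\dot x)=BW/\dot x^2$ where $\dot x\ne0$. If $W$ vanished identically, $\varphi$ would be a constant multiple of $\dot x$ on an interval, and so everywhere. This again contradicts $\lambda\ne1$.

**Step 5: the contradiction.** If $\lambda=-1$, then $W$ and $\psi$ are real. By (6), $\psi$ vanishes on an interval, contrary to Lemma 3.2(c). So $\lambda$ is not real.

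Differentiate (6). Modulo $C^m$, the derivative $\dot W$ is a combination, with $C^m$ coefficients, of entries of $Df(x(t-1))$ and $Df(x(t-2))$. The derivative of $\psi(t+1)$ contributes
$$-\operatorname{Re}[W(t)\psi(t+2)]\,Df(x(t+1)).$$
Since $T$ is irrational, neither $2$ nor $3$ is a period of $x$. By Lemma 3.2, on an open dense set $x(t+1)$ differs from both $x(t-1)$ and $x(t-2)$, and $\dot x(t+1)\ne0$. Lemma 3.1 yields
$$\operatorname{Re}\big[W(t)\psi(t+2)\big]=0\qquad\text{for all }t. \tag{9}$$

Take an interval on which $W(t)\ne0$ and $\psi(t+1)\ne0$, and write $W=|W|e^{i\theta}$ there. By (6) and (9), the rows $e^{i\theta(t)}\psi(t+1)$ and $e^{i\theta(t)}\psi(t+2)$ are purely imaginary. The adjoint equation has real coefficients, so $e^{i\theta(t)}\dot\psi(t+1)$ is purely imaginary too.

Differentiating $\operatorname{Re}[e^{i\theta(t)}\psi(t+1)]=0$ now gives $\dot\theta=0$. For this constant $\theta$, the bounded adjoint solution $\operatorname{Re}[e^{i\theta}\psi]$ vanishes on an interval, and hence everywhere. So $\psi$ is a constant multiple of a real function. Since $\psi(t+T)=\lambda^{-1}\psi(t)$, the multiplier $\lambda$ is real, a contradiction. $\square$

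### A.4 Proof of Lemma 4.4

We use the notation of K3. The $z\in C^1([-1,0];\mathbb R^n)$ with $\dot z(0)=A(\tau)z(0)+B(\tau)z(-1)$ are dense in $\mathcal C$. For such a $z$, choose a compactly supported $C^1$ function $y^0$ on $(-\infty,\tau]$ with $y^0_\tau=z$. Put $q=\mathcal Ly^0$ for $t\le\tau$, and $q=0$ for $t>\tau$. Then $q$ is bounded and continuous.

**Part (a).** If $\mathcal N=\{0\}$, K3 provides a solution of $\mathcal Ly=-q$ that is $O(e^{\eta|t|})$. Then $(y+y^0)_\tau\in E^u$ and $y_\tau\in E^s$, so $z\in E^u+E^s$. This sum is dense and contains a closed subspace of finite codimension. It therefore equals $\mathcal C$.

**Part (b).** By separability and local uniqueness, countably many of the families in K2 contain all hyperbolic critical elements for all $g\in\mathcal G$. Fix two such families, with $d(p_-)\le m-2$, and a rational $\tau>0$. Let $S_\tau$ be the time-$\tau$ map, and define on its open domain
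$$\Gamma(\xi,g)=v_+\big(S_\tau(u_-(\xi,g),g),g\big)\in\mathbb R^{d(p_+)} .$$
Zeros of $\Gamma$ are connections. Since $\dot x_\tau\in E^s$, the range of $D_\xi\Gamma$ at a zero is $D_zv_+(E^u)$. So $D_\xi\Gamma$ is onto exactly when $E^u+E^s=\mathcal C$.

We claim that the full derivative $D\Gamma$ is onto at every zero. If $x$ is constant or periodic, then $E^u+E^s=\mathcal C$ by hyperbolicity. Otherwise Lemma 3.5 shows that the map $\mathcal G\to\mathcal N^*$ sending $\hat g$ to $(\psi\mapsto\Lambda_\psi(\hat g))$ is onto. Given $z$ as above, K3 then provides $\hat g\in\mathcal G$ and $y=O(e^{\eta|t|})$ with
$$\mathcal Ly=\hat g(x(\cdot-1))-q .$$

Let $y^-$ be the derivative in the direction $\hat g$, with $\xi$ fixed, of the solution on $(-\infty,\tau]$. Let $y^+$ be the derivative of the solutions on $[\tau,\infty)$ along a curve in $\{v_+=0\}$ whose $g$-velocity is $\hat g$. Such a curve exists because $D_zv_+$ is onto. Both functions solve $\mathcal Ly^\pm=\hat g(x(\cdot-1))$ and grow at most linearly, and
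$$D_g\Gamma\,\hat g=D_zv_+\,(y^-_\tau-y^+_\tau).$$
By K3, $(y^--y-y^0)_\tau\in E^u$ and $(y^+-y)_\tau\in E^s$. Hence $y^-_\tau-y^+_\tau\in z+E^u+E^s$, and the range of $D\Gamma$ contains $D_zv_+z$. These $z$ are dense, which proves the claim.

By K1, for residual $g$ the derivative $D_\xi\Gamma$ is onto at all zeros of all these countably many maps. For such $g$, every connection with $d(p_-)\le m-2$ satisfies $E^u+E^s=\mathcal C$ at arbitrarily large times $\tau$.

Let $\psi\in\mathcal N$. Along any solution of $\mathcal L\varphi=0$, the pairing
$$\psi(t)\varphi(t)+\int_{t-1}^t\psi(s+1)B(s+1)\varphi(s)\,ds$$
is constant. The solutions belonging to $E^u$ and $E^s$ grow at most linearly, so the pairing at time $\tau$ vanishes on $E^u+E^s=\mathcal C$. Thus $\psi(\tau)=0$, and $\psi(s+1)B(s+1)=0$ for $s\in[\tau-1,\tau]$. Solving the adjoint equation backwards gives $\psi=0$ on $(-\infty,\tau]$. Since $\tau$ is arbitrarily large, $\psi=0$. $\square$
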